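\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\STr}{\mathrm{STr}}
\begin{document}
\title{\bf Full D=11 supergravity from a limit of a Chern-Simons action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complete action of $D=11$ supergravity, four-fermion terms included, is
obtained as a scaling limit of an ordinary Chern-Simons action. The gauge
superalgebra is a finite-dimensional extension of the super-Poincar\'e algebra,
constructed by expanding $osp(1|32)\oplus osp(2,10|32)$. All its one-form gauge
fields are independent, no elementary three-form is added, and the invariant
twelve-form is given explicitly. The term of dimension $L^9$ is the highest power
of the scale parameter, so that it does not have to be selected by hand. It
reduces to the Cremmer-Julia-Scherk action when its auxiliary fields are
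eliminated. This extends to the whole theory the result of Camarero, de
Azc\'arraga and Izquierdo for the bosonic sector.
\end{abstract}

\section{Introduction}

In three dimensions, supergravity actions can be written as Chern-Simons (CS)
integrals \cite{AT86,W88}. CS actions for superalgebras also exist in higher odd
dimensions \cite{Cha90,TZ98}, but they contain higher powers of the curvature and
their fields differ from those of the standard supergravities. This paper
concerns their relation to the $D=11$ theory of Cremmer, Julia and Scherk (CJS)
\cite{CJS}.

An eleven-dimensional CS action is specified by a Lie superalgebra $\mathcal G$
and an invariant polynomial of degree six. Evaluated on the curvature of a
$\mathcal G$-valued connection, the polynomial gives a twelve-form $H=dB$, and the
action is $\int B$. A connection is dimensionless, so the elfbein and the gravitino
enter it as $\lambda e^a$ and $\lambda^{1/2}\psi$, with $[\lambda]=L^{-1}$. The
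part of $B$ that can be compared with supergravity is then $B|_9$, the coefficient
of $\lambda^9$. Boundary terms and topological questions will not be considered,
and $\simeq$ will denote equality up to an exact form.

\subsection{The case of pure gravity.}

For the AdS algebra, the Einstein-Hilbert term is neither the lowest nor the
highest power of $\lambda$ in $B$, and no limit isolates it. The situation improves
for expanded algebras \cite{HS03,AIPV03,IRS06,EHTZ06}. Izaurieta, Minning,
P\'erez, Rodr\'{\i}guez and Salgado \cite{IMPRS09} found expansions for which it is
the highest power, so that general relativity is recovered as
$\lambda\to\infty$. They suggested that CJS supergravity might arise in a similar
way.

\subsection{The $D=11$ case: earlier results.}

Ho\v{r}ava \cite{Horava} conjectured that CJS supergravity is the low energy limit
of an $osp(1|32)\oplus osp(1|32)$ CS theory, the three-form $A$ being a composite
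of one-forms as in \cite{DF82}. Ba\~nados \cite{Ban02} found agreement at the
linearized level for an $osp(1|32)$ action deformed by a cosmological term.
Izaurieta and Rodr\'{\i}guez \cite{IR12} computed $B|_9$ for $osp(1|32)$, with the
five-index field set to zero, and obtained terms like those of CJS but with other
coefficients.

The closest result to ours is that of Camarero, de Azc\'arraga and Izquierdo
\cite{CAI17}. They added an elementary three-form to an $sp(32)$ connection and
left its five-index component $\omega_5$ dimensionless. Then $\omega_5$ is an
auxiliary field that generates the kinetic term of $A$, and $B|_9$ describes the
bosonic sector of supergravity. Their result has three restrictions: there are no
fermions, the action is only a `generalized' CS one because of the three-form, and
$B|_9$ is an intermediate term in the expansion. They also reported that the
construction fails for $osp(1|32)$.

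We shall keep their mechanism for $\omega_5$ and remove the three restrictions by
changing the superalgebra.

\subsection{The CJS action and the result.}

We take a mostly plus metric and real gamma matrices with
$\gamma_{a_1\dots a_{11}}=\epsilon_{a_1\dots a_{11}}$. Wedge products are
understood, $d$ acts from the left, $e^a$ is invertible, and
$*(e_{a_1}\cdots e_{a_p})=\frac{1}{(11-p)!}\epsilon_{a_1\dots a_{11}}
e^{a_{p+1}}\cdots e^{a_{11}}$. We write $\bar\psi=\psi^TC$, including in $C$ any
constant factor required by reality, and
\begin{gather}
e=e^a\gamma_a\ ,\quad \omega=\tfrac14\omega^{ab}\gamma_{ab}\ ,\quad
R=d\omega+\omega^2\ ,\quad T=De=T^a\gamma_a\ ,\nonumber\\
v^a=\bar\psi\gamma^a\psi\ ,\quad j_k=\bar\psi e^k\psi\ ,\quad
a_4=\tfrac14 j_2\ ,\quad b_7=\tfrac1{240}j_5\ ,\quad N=32\cdot 9!\ .
\end{gather}
Numerical superscripts on $e$ are matrix powers. Note that $j_1=-e^av_a$, and that
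$j_k=0$ for $k=0,3,4,7,8$.

The first order CJS Lagrangian \cite{DF82,JS00}, eq.~(2.45) of \cite{BAPV05},
reads in these conventions (see Sec.~\ref{app4})
\begin{align}
L_{CJS}={}&\frac14\hat R^{ab}*(e_ae_b)-\frac1{8!}\bar\psi e^8\hat D\psi
-\frac1{4\cdot 6!}\,e_a\Big(\hat T^a+\frac12v^a\Big)j_6\nonumber\\
&+(dA-a_4)(b_7-*F)+\frac12a_4b_7+\frac12F*F-\frac13A\,dA\,dA\ .\label{CJS}
\end{align}
Hats refer to an independent spin connection $\hat\omega$, and
$F=F_{abcd}e^ae^be^ce^d$ contains auxiliary zero-forms. Eliminating $\hat\omega$
and $F$ gives the action of \cite{CJS}.

We will show that the superalgebra defined by \eqref{conn} and the twelve-form
\eqref{H} have a CS form
\begin{equation}
B=\lambda^9\mathcal L+\text{lower powers of }\lambda\ ,\label{claim}
\end{equation}
and that $\mathcal L\simeq N L_{CJS}$, to all orders in $\psi$, once the auxiliary
fields on both sides are eliminated. This confirms the suggestion made in
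\cite{IMPRS09}.

Section 2 locates the obstruction for $osp(1|32)$, introduces the new CS action and
computes its limit. In Sec.~3 the auxiliary field equations are solved and the
result is compared with \eqref{CJS}. Section 4 discusses its scope. The gamma matrix
algebra is carried out in the Appendix.

\section{The Chern-Simons action}

\subsection{$osp(n|32)$ structure equations and CS forms}

An $osp(n|32)$ connection, its curvature and their gauge transformations are
\begin{equation}
\mathbb A=\begin{pmatrix} f&\xi\\ \bar\xi&Y\end{pmatrix},\quad
\mathbb F=d\mathbb A+\mathbb A^2\ ,\quad
\delta\mathbb A=d\theta+[\mathbb A,\theta]\ ,\quad
\delta\mathbb F=[\mathbb F,\theta]\ .
\end{equation}
Here $f$ is $sp(32)$-valued, $Y$ lies in the orthogonal algebra of a metric
$\kappa_{IJ}$, the $n$ columns $\xi_I$ are Majorana spinors, and
$\bar\xi^I=\kappa^{IJ}\xi_J^TC$. We set
\begin{equation}
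f=\omega+\lambda e+U\ ,\qquad \xi=\lambda^{1/2}\Psi\ ,\label{fU}
\end{equation}
where $U$ is any dimensionless $sp(32)$-valued one-form. Two cases will be needed:
\begin{equation}
\begin{array}{llll}
osp(1|32): & \kappa=1\ , & \Psi=\psi\ , & Y=0\ ;\\[2pt]
osp(2,10|32): & \kappa=\mathrm{diag}(1,-\eta_{ab})\ , &
\Psi=(\psi,\gamma_a\psi)\ , & Y=\mathrm{diag}(0,\omega^a{}_b)\ .
\end{array}\label{cases}
\end{equation}
In the second, the rows of $\bar\Psi$ are $\bar\psi$ and $\bar\psi\gamma^a$, and
$D\Psi=(D\psi,\gamma_aD\psi)$.

Let $X$ be $\mathbb A$ minus the Lorentz connection $\mathrm{diag}(\omega,Y)$, and
let $\mathbf R$ be the curvature of the latter. The transgression formula gives
$\STr\,\mathbb F^\ell-\STr\,\mathbf R^\ell=dB_{2\ell-1}$, where
\begin{equation}
B_{2\ell-1}=\ell\int_0^1ds\;\STr\big[X(\mathbf R+sDX+s^2X^2)^{\ell-1}\big]\ .
\label{trans}
\end{equation}
Define $\Sigma=\Psi\bar\Psi$ and $h_nZ=\sum_{i=0}^ne^iZe^{n-i}$. It is shown in
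Sec.~\ref{app2} that
\begin{align}
B_{11}|_9\simeq{}&\tfrac{10}3\Tr(e^9R)-6\,\bar\Psi^Ie^8D\Psi_I
+24\,e^aT_a\Tr(e^6\Sigma)+30\,\Tr(Ue^8T)\nonumber\\
&+3\,\Tr(Uh_9U)+6\,\Tr(Uh_8\Sigma)+3\,\Tr(\Sigma h_7\Sigma)\ ,\label{B11}\\
B_7|_6={}&4\,\Tr(Ue^6)+4\,\Tr(e^5\Sigma)\ .\label{B7}
\end{align}

\subsection{The obstruction for $osp(1|32)$}\label{obs}

For $osp(1|32)$, $\Sigma$ is the matrix $S=\psi\bar\psi=S_1+S_2+S_5$, where $S_k$ is
the part proportional to $\gamma^{a_1\dots a_k}$. The model of \cite{CAI17} has
$U=\omega_5=\omega^{a_1\dots a_5}\gamma_{a_1\dots a_5}$ and the Lagrangian
\begin{equation}
B_{11}|_9+\nu\,B_7|_6\,dA+\sigma A\,dA\,dA\ .
\end{equation}
Invariants with a factor $\STr\,\mathbb F^2$ do not reach order $\lambda^9$ in that
model, since $\STr\,\mathbb F^2$ and $\STr\,\mathbb F^4$ have degree at most two and
six in $\lambda$.

By \eqref{UU} and \eqref{stat}, the $\omega_5$ equation for $\psi=0$ is solved by
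$\omega^{a_1\dots a_5}=-\frac{\nu}{9072}(dA)^{[a_1\dots a_4}e^{a_5]}$, in agreement
with \cite{CAI17}. Substituting this in $6\Tr(\omega_5h_8S)-4\nu\,dA\,j_5$ and using
\eqref{SPhi}, the terms linear in $dA$ and quadratic in $\psi$ become
\begin{equation}
-2\nu\,\big(dA\,j_5+140\,j_2*dA\big)\ .\label{140}
\end{equation}
The corresponding terms of \eqref{CJS} are
$\frac1{240}(dA\,j_5+60\,j_2*dA)$. The two structures contain independent
bilinears, and their ratio depends neither on $\nu$ nor on the normalization of the
fields. Thus the failure reported in \cite{CAI17} occurs already at order $\psi^2$.

In \eqref{CJS} the auxiliary fields couple to $v^a$ and $a_4$, that is, to $S_1$ and
$S_2$ only, whereas $U$ in \eqref{B11} also couples to $S_5$. The second case in
\eqref{cases} removes this coupling. Since
$\gamma^a\gamma^{b_1\dots b_k}\gamma_a=(-1)^k(11-2k)\gamma^{b_1\dots b_k}$, it has
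\begin{equation}
\Sigma=S+\gamma_aS\gamma^a=8(S_2-S_1)\ ,\qquad
\bar\Psi^Ie^8D\Psi_I=-4\,\bar\psi e^8D\psi\ .\label{key}
\end{equation}
We shall therefore couple the auxiliary fields to the gravitino through
$osp(2,10|32)$, and obtain the terms that contain $b_7$ from $osp(1|32)$.

\subsection{The superalgebra and its gauge fields}

Let $x,y,z,w$ be commuting dimensionless symbols with $x^{10}=y^5=z^3=w^2=0$. The
polynomials in them with coefficients in $osp(1|32)\oplus osp(2,10|32)$ form a
finite-dimensional Lie superalgebra, an expansion in the sense of \cite{IRS06}. We
define $\mathcal G$ as the subspace whose general connection is the pair
\begin{align}
\mathbb A&=\begin{pmatrix}
\omega+xE+z\,\omega_5+\lambda w\beta & \lambda^{1/2}y\,\psi\\
\lambda^{1/2}y\,\bar\psi&0\end{pmatrix}+\sum_m m\,\Lambda_m\ ,\nonumber\\
\widetilde{\mathbb A}&=\begin{pmatrix}
\omega+xE+z(\omega_5+K) & \lambda^{1/2}y\,\Psi\\
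\lambda^{1/2}y\,\bar\Psi&Y\end{pmatrix}+\sum_m m\,\widetilde\Lambda_m\ .
\label{conn}
\end{align}
Here $E=E^a\gamma_a$, $K=\frac14K^{ab}\gamma_{ab}$,
$\beta=\frac14\beta^{ab}\gamma_{ab}$, and $\Psi$, $Y$ are as in the second line of
\eqref{cases}. The sums run over all monomials $m$ of degree at least two, and
$\Lambda_m$, $\widetilde\Lambda_m$ are arbitrary one-forms with values in
$osp(1|32)$ and $osp(2,10|32)$ respectively.

This subspace is a subalgebra. Its part of degree zero is $so(1,10)$, its part of
degree one is a Lorentz module, and all the remaining brackets have degree at least
two, where nothing is restricted. Hence $\omega$, $E$, $\psi$, $\omega_5$, $K$,
$\beta$, $\Lambda_m$ and $\widetilde\Lambda_m$ are the independent gauge fields of
$\mathcal G$, with one component for each generator.

It remains to identify the elfbein. Let $\frac1{32}V^a\gamma_a$ be the vector part
of the $sp(32)$ block of $\Lambda_{y^2}$. We trade $E^a$ for $e^a$ by
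\begin{equation}
E^a+V^a=\lambda e^a\ .\label{EV}
\end{equation}
The curvature of $E^a+V^a$ is $\lambda(T^a+v^a)$, and those of $\omega$ and $\psi$
are $R$ and $D\psi$. Thus $(\omega,e,\psi)$ is the connection of a super-Poincar\'e
quotient of $\mathcal G$. The kernel contains only elements of positive degree and
is nilpotent. The dimensions are $[e]=[\beta]=L$ and $[\psi]=L^{1/2}$, all other
fields being dimensionless.

\subsection{The invariant twelve-form and the limit $\lambda\to\infty$}

Let $[\ \cdot\ ]_m$ denote the coefficient of the monomial $m$. Supertraces of powers
of the curvatures are closed and gauge invariant identically in $x,y,z,w$.
Therefore, as in \cite{AIPV03,IRS06}, each of
\begin{equation}
P_m=[\STr\,\mathbb F^6]_m\ ,\quad
\widetilde P_m=[\STr\,\widetilde{\mathbb F}^6]_m\ ,\quad
Q_m=[\STr\,\mathbb F^4]_m\ ,\quad J=[\STr\,\mathbb F^2]_{x^2w}
\end{equation}
is an invariant polynomial of $\mathcal G$. Our twelve-form is
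\begin{align}
H={}&\tfrac3{10}\big(\widetilde P_{x^9}+\widetilde P_{x^9z^2}\big)
-12\,\widetilde P_{x^8y^2}-6\,\widetilde P_{x^8y^2z}
+\tfrac{16}5P_{x^9z^2}+336\,P_{x^7y^4}\nonumber\\
&+756\,\big(Q_{x^6z}-16\,Q_{x^5y^2}\big)J-\tfrac N3\,J^3\ .\label{H}
\end{align}
Its coefficients do not depend on $\lambda$. A potential $B$ follows by replacing
each $P_m$, $\widetilde P_m$ and $Q_m$ by the same coefficient of \eqref{trans}, and
$J^3$ by $\mathcal A\,J^2$, where $\mathcal A=[B_3]_{x^2w}$ and $J=d\mathcal A$.

In \eqref{conn} and \eqref{EV}, $\lambda$ occurs only in $\lambda xe$,
$\lambda w\beta$ and $\lambda^{1/2}y\psi$. It follows that the coefficient of
$x^py^qz^rw^s$ in \eqref{trans} has degree at most $p+q/2+s$ in $\lambda$. This bound
is 9 for all the $P_m$ and $\widetilde P_m$ in \eqref{H}, 6 for the $Q_m$ and 3 for
$J$, which proves \eqref{claim}.

The bound is attained only by the terms in which every $x$, $w$ and $y$ comes from
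one of those three combinations. For $\mathcal A$, these are the terms of
$\frac23\STr X^3$ with two factors $e$ and one $\beta$. Hence
\begin{equation}
\mathcal A=\lambda^3A+\dots\ ,\qquad A=2\,\Tr(\beta e^2)=-32\,\beta_{ab}e^ae^b\ .
\label{A}
\end{equation}
This is the simplest term of the composite three-forms of \cite{DF82,BAPV05}. The
idea of generating $A$ and its interactions from a CS action in this way goes back to
\cite{Horava}.

In the other invariants, a factor $z$ must come from $\omega_5$ or $K$. A factor
$z^2$ comes from two of these fields, or from one $\Lambda_{z^2}$ or
$\widetilde\Lambda_{z^2}$. The last possibility arises only for $m=x^9z^2$. There the
field is accompanied by nine elfbeins and one derivative, so only its $sp(32)$ block
contributes, through the fourth term of \eqref{B11}. That term contains only the
$\gamma^{ab}$ part of the block, which we call $\Lambda$ or $\widetilde\Lambda$.

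The leading terms can now be read from \eqref{B11} and \eqref{B7}. Using
\eqref{key} and the identities \eqref{UU}, \eqref{US} and \eqref{quartic}, they are
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
\text{invariant}&\text{leading coefficient of its potential}\\ \hline
\widetilde P_{x^9}&\frac{10}3\Tr(e^9R)\\
\widetilde P_{x^9z^2}&\frac{10}3\Tr(e^9K^2)+6\,\Tr(e^9\omega_5^2)
+30\,\Tr(\widetilde\Lambda e^8T)\\
\widetilde P_{x^8y^2}&24\,\bar\psi e^8D\psi\\
\widetilde P_{x^8y^2z}&-48\,\Tr(Ke^8S_1)+504\,a_4\Tr(\omega_5e^6)\\
P_{x^9z^2}&6\,\Tr(e^9\omega_5^2)+30\,\Tr(\Lambda e^8T)\\
P_{x^7y^4}&-11520\,a_4b_7\\
Q_{x^6z}&4\,\Tr(\omega_5e^6)\\
Q_{x^5y^2}&-960\,b_7
\end{array}
\end{equation}
We add them with the coefficients in \eqref{H}, noting that
$756\cdot16\cdot960=N$ and $336\cdot11520=N/3$. With
$M=9\widetilde\Lambda+96\Lambda$, the limit
$\mathcal L=\lim_{\lambda\to\infty}\lambda^{-9}B$ is
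\begin{align}
\mathcal L\simeq{}&\Tr\big(e^9(R+K^2)\big)+\Tr(Me^8T)
-288\,\bar\psi e^8D\psi+288\,\Tr(Ke^8S_1)\nonumber\\
&+21\,\Tr(e^9\omega_5^2)+3024\,(dA-a_4)\Tr(\omega_5e^6)\nonumber\\
&+N\big(dA\,b_7-\tfrac13a_4b_7-\tfrac13A\,dA\,dA\big)\ .\label{L}
\end{align}
No gauge field has been set to zero. Those that are missing from \eqref{L} occur
only in the lower powers of $\lambda$.

\section{Field equations}

We now show that $M$, $\omega$, $K$ and $\omega_5$ are auxiliary fields of
\eqref{L}: their own equations determine them algebraically and uniquely. We use
the operators $e_\pm$ of Sec.~\ref{app1}, the parts of left multiplication by $e$
that add and remove a gamma matrix.

\subsection{Field equations for $M$ and $\omega$}

The $M$ equation is $e_+^8T=0$. By \eqref{lef} it is equivalent to $T=0$, so that
$\omega$ is the Levi-Civita connection $\omega(e)$. The $\omega$ equation is
\begin{equation}
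9\,e_+^8T+2\,e_+^8e_-M+288\,\big(e_+^8S_1+28\,e_+^6e_-^2S_5\big)=0\ .
\end{equation}
Since $e_+^8e_-$ is a bijection, again by \eqref{lef}, this equation fixes $M$ and
places no condition on the other fields.

\subsection{Field equation for $K$}

From \eqref{quad}, the $K$ equation is $e_+^8(18\,e_-K+288\,S_1)=0$. Since
$2e_-K=K^a{}_be^b\gamma_a$ and $32S_1=v^a\gamma_a$, it is equivalent to
\begin{equation}
K^a{}_be^b=-\bar\psi\gamma^a\psi\ .
\end{equation}
This has a unique solution, for which $\hat\omega=\omega(e)+K$ satisfies
$\hat T^a+v^a=0$. Thus $K$ is the contorsion of the supercovariant connection.

\subsection{Field equation for $\omega_5$}

The field $\omega_5$ appears only in the second line of \eqref{L}. Set
$G=dA-a_4=G_{abcd}e^ae^be^ce^d$ and apply \eqref{stat} with $\mu=21$ and
$\chi=3024\,G$. The unique solution is
\begin{equation}
\omega^{a_1\dots a_5}=-\tfrac1{42}\,G^{[a_1\dots a_4}e^{a_5]}\ .
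\end{equation}
This is the relation found in \cite{CAI17}, with $dA$ replaced by the
supercovariant field strength. On it, the second line of \eqref{L} equals
\begin{equation}
-\tfrac{40}{63}\,(3024)^2\,G*G=-\tfrac N2\,G*G\ .\label{GG}
\end{equation}

\subsection{Field equation for $\beta$}

The field $\beta$ enters \eqref{L} only through $A$. At fixed $e$, the map
\eqref{A} is linear, algebraic and onto: any $A=A_{abc}e^ae^be^c$ is obtained from
$\beta_{ab}=-\frac1{32}A_{abc}e^c$. We may therefore replace $\beta$ by an
unconstrained three-form $A$ and by components in the kernel of the map. The latter
are absent from $\mathcal L$ and are pure gauge, as in \cite{BAPV05}. In particular,
the $\beta$ equation is equivalent to the one obtained by varying $A$.

\subsection{The CS action for $D=11$ supergravity}

Eliminating $M$, $\omega$ and $\omega_5$, while keeping $K$ arbitrary, we find
\begin{align}
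\mathcal L\simeq{}&\Tr\big(e^9(R+K^2)\big)-288\,\bar\psi e^8D\psi
+288\,\Tr(Ke^8S_1)\nonumber\\
&+N\big(-\tfrac12G*G+dA\,b_7-\tfrac13a_4b_7-\tfrac13A\,dA\,dA\big)\ ,\label{Lred}
\end{align}
where $R$ and $D$ refer to $\omega(e)$.

To compare this with $NL_{CJS}$, write the independent connection of \eqref{CJS} as
$\hat\omega=\omega(e)+K$. The Einstein term becomes
\begin{equation}
\tfrac N4\hat R^{ab}*(e_ae_b)=\Tr(e^9\hat R)\simeq\Tr\big(e^9(R+K^2)\big)\ ,
\end{equation}
because $\Tr(e^9DK)$ is exact when $T=0$. By \eqref{RSK}, the gravitino and torsion
terms give
\begin{equation}
-288\big(\bar\psi e^8\hat D\psi+14\,e_a\hat T^aj_6\big)
=-288\,\bar\psi e^8D\psi+288\,\Tr(Ke^8S_1)\ .
\end{equation}
The $F$ equation is $F=G$, which turns $-G*F+\frac12F*F$ into $-\frac12G*G$.
Finally, by the Fierz identity \eqref{fierz}, the remaining four-fermion terms of
\eqref{CJS} are
\begin{equation}
\tfrac1{5760}\,j_1j_6-a_4b_7+\tfrac12a_4b_7=-\tfrac13a_4b_7\ .
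\end{equation}
The terms $dA\,b_7$ and $A\,dA\,dA$ already agree. Hence $NL_{CJS}$ also reduces to
\eqref{Lred}.

In summary, the CS action defined by the connection \eqref{conn} and the twelve-form
\eqref{H} satisfies
\begin{equation}
\lim_{\lambda\to\infty}\frac1{N\lambda^9}\int B=\frac1N\int\mathcal L\ ,
\end{equation}
and the right hand side equals the CJS action after its auxiliary fields are
eliminated. The field equations for $e$, $\psi$ and $A$ are consequently those of
$D=11$ supergravity, with all their fermionic terms.

The same proof applies if $w$ and $\beta$ are omitted and $J$ is replaced in
\eqref{H} by $d\mathcal A$, with $\mathcal A=\lambda^3A$ an elementary three-form.
This gives a generalized CS action, in the sense of \cite{CAI17}, whose $\lambda^9$
term is the full CJS theory.

\section{Conclusions}

The whole of $D=11$ supergravity is a limit of an ordinary CS action for an
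extension of the super-Poincar\'e algebra. The new ingredient is the summand
$osp(2,10|32)$ with the odd gauge fields $(\psi,\gamma_a\psi)$. It cancels the
five-index bilinear in the source of the auxiliary fields, which then become the
supercovariant contorsion and four-form. The expansion allows the two summands to be
combined, and it removes the $\lambda^{10}$ and $\lambda^{11}$ terms that prevent a
limit for $osp(1|32)$. The limiting Lagrangian \eqref{L} is polynomial in one-forms
and their differentials, with no Hodge star or auxiliary zero-forms.

The limit is taken in the action, as in \cite{IMPRS09}. At finite $\lambda$ the
fields absent from \eqref{L} have equations of their own, which are known to restrict
the geometry in the analogous models of pure gravity \cite{EHTZ06}. We do not claim
that every supergravity solution extends to finite $\lambda$. The local supersymmetry
of the limit follows from its equivalence to the CJS action; it has not been derived
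from the gauge invariance of $B$. Likewise, gauge invariance leaves the coefficients
in \eqref{H} free, and they are fixed by comparison with supergravity, as are $\nu$
and $\sigma$ in \cite{CAI17}.

The superalgebra $\mathcal G$ is large and not semisimple, and we have not tried to
minimize it. Our result is compatible with the negative one of \cite{CAI17} for
$osp(1|32)$, which \eqref{140} confirms, and it does not decide the conjecture of
\cite{Horava} for $osp(1|32)\oplus osp(1|32)$. It shows that neither the fermions nor
the three-form prevent CJS supergravity from being a limit of a CS action.

\section{Appendix}

\subsection{Multiplication by $e$ and the auxiliary field terms}\label{app1}

A $p$-form $Z$ proportional to $\gamma^{a_1\dots a_k}$ will be said to have rank $k$
and type $(p,k)$. We keep the ranks $0,\dots,11$ distinct and use
$\gamma_{a_1\dots a_{11}}=\epsilon_{a_1\dots a_{11}}$ only inside traces. Then
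$\Tr(ZZ')$ vanishes unless the ranks are equal or add up to eleven. Traces of odd
total form degree are cyclic without signs.

Let $e_\pm Z$ be the part of $eZ$ of rank $k\pm1$. The Clifford relation and
$e^ae_a=0$ give
\begin{equation}
eZ=(e_++e_-)Z\ ,\quad Ze=(-1)^{p+k}(e_+-e_-)Z\ ,\quad e_+e_-=e_-e_+\ .\label{LR}
\end{equation}
For $k\le5$, $e_-^kZ=\frac1{32}\Tr(e^kZ)$. Since $\Tr(ZS)=(-1)^p\bar\psi Z\psi$,
\begin{equation}
S_1=\tfrac1{32}v^a\gamma_a\ ,\qquad e_-S_1=-\tfrac1{32}j_1\ ,\qquad
e_-^2S_2=\tfrac1{32}j_2\ .\label{Sj}
\end{equation}
On forms of type $(p,k)$,
\begin{equation}
e_+^m\ \text{is bijective if}\ p+k+m=11\ ,\qquad
e_-^m\ \text{is bijective if}\ k=p+m\ .\label{lef}
\end{equation}
Indeed, up to a sign depending on the type, $e_+$ is multiplication by a symplectic
form in the exterior algebra on the 22 generators $e^a$, $\gamma_a$. The first
statement is then the Lefschetz isomorphism $\wedge^{11-m}\to\wedge^{11+m}$ of linear
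algebra \cite{Huy}. The second follows by dualizing the gamma matrix indices, which
exchanges $e_+$ and $e_-$.

For $p+k$ even, \eqref{LR} gives
$h_n=[(e_++e_-)^{n+1}-(e_+-e_-)^{n+1}]/(2e_-)$, so that
\begin{align}
h_8&=9e_+^8+84e_+^6e_-^2+126e_+^4e_-^4+36e_+^2e_-^6+e_-^8\ ,\nonumber\\
h_9&=10e_+^9+120e_+^7e_-^2+252e_+^5e_-^4+120e_+^3e_-^6+10e_+e_-^8\ .\label{h}
\end{align}
For $p+k$ odd, $e_+$ and $e_-$ are interchanged. Keeping the ranks allowed by the
trace, we obtain $\Tr(\omega_5h_9K)=0$ and
\begin{equation}
\begin{aligned}
\Tr(K'h_9K)&=10\,\Tr(K'e_+^8e_-K)\ ,&
\Tr(e^9K^2)&=9\,\Tr(Ke_+^8e_-K)\ ,\\
\Tr(\omega_5'h_9\omega_5)&=252\,\Tr(\omega_5'e_+^5e_-^4\omega_5)\ ,&
\Tr(e^9\omega_5^2)&=126\,\Tr(\omega_5e_+^5e_-^4\omega_5)\ .
\end{aligned}\label{quad}
\end{equation}
The two bilinear forms are symmetric by cyclicity and non-degenerate by \eqref{lef}.
For $U=K+\omega_5$, eqs.~\eqref{Sj}, \eqref{h} and \eqref{quad} give
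\begin{gather}
3\,\Tr(Uh_9U)=\tfrac{10}3\Tr(e^9K^2)+6\,\Tr(e^9\omega_5^2)\ ,\label{UU}\\
\Tr(Uh_8S_1)=\Tr(Ke^8S_1)\ ,\qquad
\Tr(Uh_8S_2)=\tfrac{21}2\,a_4\Tr(\omega_5e^6)\ .\label{US}
\end{gather}
Further, $e^8K=(e_+^8+8e_+^7e_-+28e_+^6e_-^2)K$ and $2e_-^2K=e^aK_{ab}e^b$. The
middle term has rank eight and no bilinear, so that
\begin{equation}
\bar\psi e^8K\psi+14\,e^aK_{ab}e^b\,j_6=-\Tr(Ke^8S_1)\ .\label{RSK}
\end{equation}

Now let $\phi=\Phi_{abcd}e^ae^be^ce^d$ be a four-form and
$\Phi=\Phi_{abcd}\gamma^{abcd}$. Then $e_-^4\Phi=24\phi$ and
$\Tr((e_+\Phi)e^6)=\Tr(\Phi e^7)=32\cdot7!*\phi$. Given a constant $\mu\neq0$ and a
four-form $\chi$, consider
\begin{equation}
L_5=\mu\,\Tr(e^9\omega_5^2)+\chi\,\Tr(\omega_5e^6)\ .
\end{equation}
Its $\omega_5$ equation is $252\mu\,e_+^5e_-^4\omega_5+\chi e^6=0$, which has exactly
one solution by \eqref{lef}. Since $e_+^5e_-^4e_+\Phi=24\phi\,e^6$, the solution and
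the corresponding value of $L_5$ are
\begin{equation}
\omega_5=e_+\Phi\ ,\qquad \phi=-\frac{\chi}{6048\,\mu}\ ,\qquad
L_5=-\frac{40}{3\mu}\,\chi*\chi\ .\label{stat}
\end{equation}

Lastly, expanding both sides of $\Tr(S_2e^9\Phi)=\Tr(\Phi S_2e^9)$ with \eqref{LR}
gives $\Tr(S_2e_+^7e_-^2\Phi)=\Tr(\Phi e_+^7e_-^2S_2)$. Hence
\begin{gather}
\Tr(Se_+^7e_-^2\Phi)=7!\,j_2*\phi\ ,\qquad
\Tr(Se_+^5e_-^4\Phi)=-24\,\phi\,j_5\ ,\nonumber\\
\Tr(Sh_8e_+\Phi)=3024\,(140\,j_2*\phi-\phi\,j_5)\ .\label{SPhi}
\end{gather}

\subsection{Calculation of the terms in \eqref{B11} and \eqref{B7}}\label{app2}

Integration over $s$ in \eqref{trans} gives
\begin{equation}
B_{11}=\tfrac6{11}\STr X^{11}+3\,\STr(X^9DX)+\tfrac{10}3\STr(X^9\mathbf R)+\dots
\end{equation}
The omitted terms reach order $\lambda^9$ only through products of seven factors $e$
and two factors $T$. These are traces of nine gamma matrices, and vanish. The third
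term contributes $\frac{10}3\Tr(e^9R)$.

Let $g=\lambda e+U$. Multiplying out the blocks and using cyclicity,
\begin{equation}
\STr X^{11}=\Tr\,g^{11}+11\lambda\,\Tr(g^9\Sigma)
+\tfrac{11}2\lambda^2\sum_{i=0}^7\Tr(g^i\Sigma g^{7-i}\Sigma)+\dots\ ,
\end{equation}
where the terms with three or more $\Sigma$ have degree at most eight in $\lambda$.
The $\lambda^9$ coefficient, multiplied by $\frac6{11}$, is the second line of
\eqref{B11}.

The $\lambda^9$ coefficient of $\STr(X^9DX)$ is
\begin{equation}
\Tr(Uh_8T)+\Tr(e^9DU)+\Tr(\Sigma h_7T)
-D\bar\Psi^Ie^8\Psi_I-\bar\Psi^Ie^8D\Psi_I\ .
\end{equation}
Since $h_8T=e_+^8T$ and $D(e^9)=9e_+^8T$, the first two terms give
$10\Tr(Ue^8T)$ up to an exact form. In the third, $eT+Te=2e^aT_a$ implies
$h_7T=8\,e^aT_a\,e^6$. The last two are equal, because $C\gamma^{a_1\dots a_8}$ is
antisymmetric. This proves \eqref{B11}.

In the same way, $B_7=\frac47\STr X^7+2\,\STr(X^5DX)+\dots$. At order $\lambda^6$ the
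first term gives \eqref{B7}, and the second gives $2\Tr(e^5T)=0$.

\subsection{The four-fermion terms}\label{app3}

From $S=\psi\bar\psi$ we have $\Tr(Se^iSe^{7-i})=-j_ij_{7-i}$. Therefore, with
$\Delta Z=eZe^6-e^2Ze^5$,
\begin{equation}
\Tr(S\Delta S)=-(j_1j_6-j_2j_5)\ .\label{f1}
\end{equation}
We now compute the same trace from $S=S_1+S_2+S_5$. By \eqref{LR},
$\Delta=2e_+\Pi$ on $S_1$ and $S_5$, and $\Delta=-2e_-\Pi$ on $S_2$, where
\begin{equation}
\Pi=(e_++e_-)(e_+-e_-)^5
=e_+^6-4e_+^5e_-+5e_+^4e_-^2-5e_+^2e_-^4+4e_+e_-^5-e_-^6\ .
\end{equation}
As $\Pi$ has no $e_+^3e_-^3$ term, $\Tr(S_5\Delta S_5)=0$. The ranks then allow only
the terms in which $S_5$ is paired with $S_1$ or $S_2$. By \eqref{Sj},
\begin{align}
\Tr(S_5\Delta S_1)&=-8\,\Tr(S_5e_+^6e_-S_1)=\tfrac14j_1j_6\ ,\nonumber\\
\Tr(S_5\Delta S_2)&=8\,\Tr(S_5e_+^5e_-^2S_2)=-\tfrac14j_2j_5\ .
\end{align}
For the opposite order, cyclicity replaces $\Delta Z$ by $e^6Ze-e^5Ze^2$. This is
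$-2e_+^7-8e_+^6e_-$ on $S_1$ and $2e_+^6e_-+8e_+^5e_-^2$ on $S_2$, and gives the same
two values. Thus $\Tr(S\Delta S)=\frac12(j_1j_6-j_2j_5)$, and comparison with
\eqref{f1} yields
\begin{equation}
j_1j_6=j_2j_5=960\,a_4b_7\ .\label{fierz}
\end{equation}
In particular,
\begin{equation}
3\,\Tr(Sh_7S)=-6\,(j_1j_6+j_2j_5)=-11520\,a_4b_7\ .\label{quartic}
\end{equation}

\subsection{The signs in \eqref{CJS}}\label{app4}

Reference \cite{BAPV05} uses a mostly minus metric and a differential acting from the
right. The magnitudes of the coefficients in \eqref{CJS} are those of its eq.~(2.45).
The overall sign and the signs of $C$ and $A$ are conventional, and that of the $F$
terms gives $A$ positive kinetic energy. The others are fixed by three properties of
the action recorded in \cite{BAPV05}, which we verify for \eqref{CJS}.

First, the $\hat\omega$ equation is $\hat T^a+v^a=0$, as follows from Secs.~3.2 and
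3.5. Secondly, for $\phi=dA$, eq.~\eqref{SPhi} gives
\begin{equation}
dA\,b_7+a_4*dA=-\frac1{6\cdot8!}\,\bar\psi e^8\big((e_+-2e_-)\Phi\big)\psi\ ,
\end{equation}
and $(e_+-2e_-)\Phi=e^a(\gamma_a{}^{bcdf}-8\delta_a^b\gamma^{cdf})\Phi_{bcdf}$ is the
combination that appears in the supercovariant derivative of the gravitino. Thirdly,
the $A$ equation $d(b_7-*F)=dA\,dA$ must hold in flat superspace, where $de^a=-v^a$,
$d\psi=0$, $F=0$ and $dA=a_4$. It does, because the standard identity
$v^a\,\bar\psi\gamma_{abcdf}\psi\,e^be^ce^de^f=3j_2j_2$ \cite{DF82} gives
$db_7=a_4a_4$.

As a further check, \eqref{fierz} reduces \eqref{CJS} in flat superspace to
$\frac13a_4(b_7-Aa_4)$. This form is closed, as it must be if the field equations are
to hold there.

\end{document}
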